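\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\infty}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\uc}{u_{\rm cnst}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}

\title[Fluid and solid phases of the Gross-Pitaevskii equation]{Uniqueness, crystallization and aperiodicity for positive-density Gross-Pitaevskii ground states}
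\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin and Nam proved that the infinite ground states of the nonlocal Gross-Pitaevskii equation undergo a phase transition at a finite chemical potential $\mu_c$, when the Fourier transform of the interaction changes sign. We describe the two phases and the transition. Below $\mu_c$ the only real ground states are constant, in every dimension. For radial interactions in dimension $d\geq2$, the transition is discontinuous and occurs strictly before the linear instability. Above $\mu_c$ we prove crystallization for a class of one-dimensional interactions. We also show that crystallization fails in general: for $d\leq3$ there are radial superstable interactions with $\mu_c<\infty$ which have no periodic ground state at any $\mu>\mu_c$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

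This paper is about bounded solutions $u:\R^d\to\C$ of the Gross-Pitaevskii equation
\begin{equation}
\big(-\Delta+w\ast|u|^2\big)u=\mu\,u,
\label{eq:GP}
\end{equation}
with a chemical potential $\mu>0$ and an even, integrable interaction $w$ of positive integral. We only consider \emph{infinite ground states}, that is, solutions whose free energy cannot be lowered by a modification in a bounded region. The constant solution
$$\uc=\Big(\mu\Big/\int_{\R^d} w\Big)^{1/2}$$
represents a fluid. Writing $W(k):=\int_{\R^d}w(x)e^{-ik\cdot x}\rd x$, it is linearly stable exactly when $\mu$ does not exceed
\begin{equation}
\mu_*:=\inf_{W(k)<0}\frac{|k|^2\,W(0)}{2|W(k)|}\in(0,\ii].
\label{eq:mu_star}
\end{equation}
Since Gross~\cite{Gross}, one expects the fluid to be replaced at high density by a periodic state, called a supersolid, whenever $W$ changes sign.

\subsubsection*{\textbf{The phase transition}}
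Lewin and Nam~\cite{LN} proved, for a general superstable $w$, that there is a critical value $0<\mu_c\leq\mu_*$ such that $\uc$ is a ground state if and only if $\mu\leq\mu_c$. They showed that for $\mu<\mu_c$ every ground state is nearly constant on some sequence of large balls, and that for $\mu>\mu_c$ it oscillates in every large ball. Three groups of questions were left open.

First, is the constant the only real ground state of the fluid? This was proved in~\cite{LN} for small $\mu$, and in one dimension for $W\geq0$ under a decay condition. For $d\geq3$ it was not known whether real ground states have a sign. Second, does the transition coincide with the linear instability? The Physics literature predicts that it does not in two dimensions~\cite{PR,MMCP}. Third, are ground states periodic for large $\mu$? This case of the crystallization conjecture~\cite{BL} was stated in~\cite{LN} as open even for $d=1$. The closest result is the convergence to a periodic profile in the high density limit, for the one-dimensional step potential~\cite{ABJ}.

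\subsubsection*{\textbf{Periodicity in related models}}
Exact periodicity is known for several one-dimensional energies made of a double well and a repulsive kernel. M\"uller~\cite{Muller} and Chen and Oshita~\cite{CO} treated Coulomb repulsion. Giuliani, Lebowitz and Lieb~\cite{GLL} treated completely monotone kernels by reflection positivity, and stripes were obtained in higher dimensions in~\cite{DR}. The reflections of~\cite{GLL} change the sign of the order parameter, a symmetry which the density $|u|^2$ does not have. In the opposite direction, small changes of a pair potential can destroy periodicity for classical particles~\cite{HR}, and generic many-body interactions on a lattice have non-periodic ground states~\cite{vEM}.

\subsubsection*{\textbf{Main contributions}}
We answer the first question completely. Real ground states have a sign in all dimensions, and they are constant on the whole interval $(0,\mu_c)$. Complex ground states of the fluid become constant along almost every ray, which proves a conjecture of~\cite{LN} on pure phases.

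For the second question, we show that $\mu_c\leq\frac{25}{26}\mu_*$ for every radial $w$ in dimension $d\geq2$, and that a non-constant positive ground state exists at $\mu_c$. The amplitude of the ground states thus always jumps. Their mean density need not.

The answer to the third question depends on $w$. In one dimension we prove crystallization \emph{for all $\mu>\mu_c$}, when the kernel $w(x+y)$ on the half line has at most one positive direction. On the other hand, for a generic radial interaction with slow enough decay in dimension $d\leq3$, \emph{no ground state is periodic at any $\mu>\mu_c$}. The conjecture is therefore false in the generality of~\cite{LN}. We do not settle it for the step potential or for $(1+|x|^6)^{-1}$.

The results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:fluid}--\ref{sec:aperiodic}.

\section{Main results}\label{sec:results}

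\subsection{Setting and known results}
We work with the class of interactions of~\cite{LN}. Let $B_r=B(0,r)$ and $\delta_r=|B_r|^{-1}\1_{B_r}$ for $r>0$, and let $\delta_0$ be the Dirac mass.

\begin{assumption}[Interaction]\label{ass:w}
The potential $w\in\R_+\delta_0+L^1(\R^d)$ is even, and $w=\eps\,\delta_r\ast\delta_r+w_2$ for some $\eps>0$ and $r\geq0$, where $\int\rho\,(w_2\ast\rho)\geq0$ for all $0\leq\rho\in L^2(\R^d)$. In addition, for some $s>d$ and $\kappa>0$, we have $w_2(x)\geq-\kappa(1+|x|^s)^{-1}$ everywhere and $w(x)\leq\kappa|x|^{-s}$ for $|x|\geq\kappa$.
\end{assumption}

This assumption is in force throughout. The free energy density of a function $v$, and the cost of a compactly supported perturbation $h$, are
$$F_v:=|\nabla v|^2+\frac12|v|^2\,(w\ast|v|^2)-\mu|v|^2,\qquad \cD(v,h):=\int_{\R^d}(F_{v+h}-F_v).$$
A function $u\in H^1_{\rm unif}(\R^d,\C)$ with locally finite interaction energy is an \emph{(infinite) ground state} if $\cD(u,h)\geq0$ whenever $h$ has compact support and $u+h$ is in the same class. We denote by $\mean{\cdot}$ the limit of the averages over $B_R$ as $R\to\ii$. We will use the following results of~\cite{LN}.

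\smallskip\noindent
\textbf{(F1)} \cite[Lem.~2.3, Thm.~2.5]{LN} Ground states solve~\eqref{eq:GP}. Every solution in the above class is real-analytic. It is bounded together with its first two derivatives, by a constant which is locally uniform in $\mu$. A ground state has mass at least $c>0$ in every cube of some fixed size. If it is real, then $-\Delta+w\ast u^2-\mu\geq0$ as a quadratic form.

\smallskip\noindent
\textbf{(F2)} \cite[Cor.~2.6, Thm.~2.7]{LN} Positive ground states exist for all $\mu>0$. If $d=1$, every ground state is positive up to a constant phase.

\smallskip\noindent
\textbf{(F3)} \cite[Thms.~2.10, 2.12]{LN} The minimal free energy per unit volume in $B_R$, with free boundary condition, converges to a concave function $f(\mu)$. We let $\rho_\pm(\mu):=-f'_\pm(\mu)$. Every ground state satisfies $\mean{F_u}=f(\mu)$, and the limit points of the averages of $|u|^2$ over $B_R$ lie in $[\rho_-(\mu),\rho_+(\mu)]$.

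\smallskip\noindent
\textbf{(F4)} \cite[Def.~2.14, Thm.~2.15]{LN} There is $0<\mu_c\leq\mu_*$, finite if and only if $W$ changes sign, such that $\uc$ is a ground state for $\mu\leq\mu_c$, whereas $f(\mu)<-\mu^2/(2\int w)$ for $\mu>\mu_c$.

\smallskip
By (F1), a sequence of ground states with $\mu_n\to\mu>0$ has a subsequence converging in $C^1_{\rm loc}$, and the limit is a ground state. The definition of $f$ gives the variational principle
\begin{equation}
\mean{\bE F_v}\geq f(\mu)
\label{eq:VP}
\end{equation}
for every (possibly random) Lipschitz function $v$ with deterministic bounds, provided that the mean exists.

\subsection{The fluid phase}
We begin with a result which holds on both sides of the transition.

\begin{theorem}[Sign of real ground states]\label{thm:sign}
Let $d\geq1$ and $\mu>0$. Every real-valued ground state is either strictly positive or strictly negative.
\end{theorem}

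This was proved for $d\leq2$ in~\cite[Thm.~2.7]{LN}, where the question was raised for $d\geq3$. The proof is in Section~\ref{sec:sign}.

\begin{theorem}[Rigidity of the fluid]\label{thm:fluid}
Let $d\geq1$ and $0<\mu<\mu_c$.

\smallskip\noindent{\rm (i)} The only real-valued ground states are $\pm\uc$.

\smallskip\noindent{\rm (ii)} Every complex-valued ground state satisfies
\begin{equation}
\sup_{z\in\R^d}\int_{B(z,R)}|\nabla u|^2+\big(|u|^2-\uc^2\big)^2\leq CR^{d-2}(\log R)^2,\qquad\forall R\geq2.
\label{eq:growth}
\end{equation}
Moreover, for almost every $\omega\in\mathbb S^{d-1}$ and all $r>0$,
\begin{equation}
\lim_{t\to\ii}\ \min_{\theta\in\R}\big\|u-e^{i\theta}\uc\big\|_{L^\ii(B(t\omega,r))}=0.
\label{eq:rays}
\end{equation}
\end{theorem}

When $W\geq0$, part (i) applies to all $\mu>0$, as was expected in~\cite{LN}. The bound~\eqref{eq:growth} replaces the estimate $o(R^d)$ of~\cite{LN}. It is optimal up to one logarithm, because of Ginzburg-Landau vortices. The limit~\eqref{eq:rays} was only known along a sequence. The full limit says that the constant is the only pure phase of the fluid, as conjectured in~\cite[Rmk.~2.16]{LN}. The proof is in Section~\ref{sec:rigidity}.

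\subsection{Nature of the transition}
We let $\rho_c:=\mu_c/\int w$ and $\rho_*:=\mu_*/\int w$.

\begin{theorem}[Discontinuity of the transition]\label{thm:transition}
Assume that $W$ changes sign.

\smallskip\noindent{\rm (i)} Every ground state with $\mu>\mu_c$ satisfies $\sup|u|^2>\rho_*$. At $\mu=\mu_c$ there is a positive ground state with $\sup u^2\geq\rho_*$.

\smallskip\noindent{\rm (ii)} If $d\geq2$ and $w$ is radial, then
$$\boxed{\mu_c\leq\tfrac{25}{26}\,\mu_*.}$$
Hence, at $\mu_c$ the fluid coexists with a non-constant positive ground state, for which $\sup u^2\geq\frac{26}{25}\rho_c$.

\smallskip\noindent{\rm (iii)} If $|x|^sw(x)$ has a finite positive limit at infinity, with $d<s\leq d+1$, then $f$ is $C^1$ on $(0,\ii)$.
\end{theorem}

By (ii), the range of $\mu$ in Theorem~\ref{thm:fluid}\,(i) is optimal. In~\cite{LN} a transition is said to be of first order when $f'$ jumps. Part (iii) applies to $w=\1_{B_1}+\eps(1+|x|)^{-d-1}$ for small $\eps>0$, so (ii) cannot be upgraded to such a jump for all radial $w$.

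The mechanism in (ii) is the resonance of three wave vectors. It is classical in the Landau theory of freezing~\cite{AM,PR} and was used rigorously for the McKean-Vlasov equation in~\cite{CP}. Part (iii) adapts an idea of~\cite{SK,BCK}. The proofs are in Section~\ref{sec:transition}.

\subsection{Crystallization}
Let $d=1$. When $s>2$, the form
$$Q(\sigma,\sigma'):=\int_0^\ii\!\!\int_0^\ii w(y+z)\,\sigma(y)\,\sigma'(z)\rd y\rd z$$
is well defined on real bounded functions. We ask that it has at most one positive direction.

\begin{assumption}[One positive direction]\label{ass:H}
We have $d=1$, $s>2$, and there is a real $\ell\in L^1(0,\ii)$ such that $Q(\sigma,\sigma)\leq0$ for all real $\sigma\in L^\ii(0,\ii)$ with $\int_0^\ii\ell\sigma=0$.
\end{assumption}

The condition on $Q$ holds with $\ell(y)=e^{-\lambda y}$ for $w=a\delta_0+be^{-\lambda|x|}-m(|x|)$, where $m(x)=\int_0^\ii e^{-tx}\rd\nu(t)$ with $\nu\geq0$. This allows attractive van der Waals tails. A simple example, for which $w>0$ and $W$ changes sign, is
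$$w(x)=e^{-|x|}-c\,e^{-t|x|},\qquad 0<1/t<c<1.$$
The condition also holds, with $\ell(y)=e^{-\lambda y}\sin y$, for
\begin{equation}
w_1=a\delta_0-V,\quad V(x)=e^{-\lambda|x|}\cos x,\qquad \int_\R V_+<a<\int_\R V(x)\cos x\rd x.
\label{eq:example}
\end{equation}
The first inequality gives Assumption~\ref{ass:w} and the second gives $W_1(1)<0$. They are compatible for small $\lambda$, the two integrals being equivalent to $2/(\pi\lambda)$ and $1/\lambda$.

For a ground state $u$, we call $\Omega_\pm(u)$ the set of the $C^1_{\rm loc}$ limits of $u(\cdot+x_n)$ with $x_n\to\pm\ii$. These are non-empty, translation-invariant sets of ground states.

\begin{theorem}[Crystallization in 1D]\label{thm:crystal}
Let $w$ satisfy Assumption~\ref{ass:H}, let $\mu>\mu_c$, and let $u$ be any ground state.

\smallskip\noindent{\rm (i)} Every element of $\Omega_\pm(u)$ is periodic, non-constant, and even about some point. In particular, periodic ground states exist for all $\mu>\mu_c$.

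\smallskip\noindent{\rm (ii)} Either $u$ is periodic, or $\Omega_-(u)\cap\Omega_+(u)=\emptyset$.
\end{theorem}

Thus every ground state is a crystal or an interface between different crystals. The second case, which we do not exclude, requires two periodic ground states at the same $\mu$ that are not related by a translation and a phase. The proof is in Section~\ref{sec:crystal}. It also gives periodic ground states in higher dimensions.

\begin{corollary}[Stripes]\label{cor:stripes}
Let $d\geq2$ and $w(x_1,x')=a\delta_0-V(x_1)\phi(x')$, with $a,V$ as in~\eqref{eq:example} and $0\leq\phi\in C_c(\R^{d-1})$ even and of integral one. Then $\mu_c<\ii$, and for all $\mu>\mu_c$ there is a ground state which is a non-constant periodic function of $x_1$.
\end{corollary}

\subsection{Failure of crystallization}
Let $X_s$ be the Banach space of real, radial, continuous functions which are $o(|x|^{-s})$ at infinity, with the norm $\|w\|_s:=\sup(1+|x|)^s|w(x)|$. Let $\cA_s\subset X_s$ consist of those satisfying Assumption~\ref{ass:w}. We will see that $\cA_s$ is open. We call a function periodic if it is invariant under some lattice of rank $d$, which includes stripes.

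\begin{theorem}[Generic absence of periodic ground states]\label{thm:aperiodic}
Let $d\in\{1,2,3\}$ and $d<s<2+d/2$. For all $w$ in a dense $G_\delta$ subset of $\cA_s$ and \textbf{all} $\mu>\mu_c$, there is no ground state $u$ such that $|u|$ is periodic.
\end{theorem}

The potentials for which $W$ changes sign form a non-empty open subset of $\cA_s$, and for those $\mu_c<\ii$. Taking $d=1$ and $2<s<5/2$, we see that the condition on $Q$ cannot be removed from Theorem~\ref{thm:crystal}. The proof, given in Section~\ref{sec:aperiodic}, uses a small oscillating tail of range $R$ whose effect exceeds the elastic energy $R^{-2}$ of a slow deformation of the crystal. It says nothing about rapidly decaying interactions.

\section{The fluid phase}\label{sec:fluid}

\subsection{Sign of real ground states: Proof of Theorem~\ref{thm:sign}}\label{sec:sign}
We start like in the Liouville theorem of~\cite{BCN}, which by itself only covers $d\leq2$. The positive density of $u$ will allow us to iterate.

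Let $u$ be a real ground state and $U:=w\ast u^2-\mu\in L^\ii$. Since $-\Delta+U\geq0$, the Allegretto-Piepenbrink theorem~\cite[Sec.~C.8]{Simon} provides a solution $\varphi>0$ of $(-\Delta+U)\varphi=0$ on $\R^d$. By Harnack's inequality, $\max\varphi\leq C\min\varphi$ on all cubes of a given size. The function $t:=u/\varphi$ solves ${\rm div}(\varphi^2\nabla t)=0$. Testing against $\chi^2t_-$ gives
\begin{equation}
\int\chi^2\varphi^2|\nabla t_-|^2\leq4\int|\nabla\chi|^2u_-^2
\label{eq:Cacc}
\end{equation}
for all compactly supported Lipschitz $\chi$.

Tile $\R^d$ by equal cubes $Q_z$, $z\in\Z^d$, so large that $c\leq\int_{Q_z}u^2\leq C$. Let $Q_z^*$ be the concentric cube of triple side, and
$$a_z:=\int_{Q_z}u_+^2,\quad b_z:=\int_{Q_z}u_-^2,\quad\theta_z:=\frac{b_z}{a_z+b_z},\quad\gamma_z:=\int_{Q_z^*}\varphi^2|\nabla t_-|^2.$$
Poincar\'e's inequality implies
$$\big|Q_z^*\cap\{u\geq0\}\big|\int_{Q_z^*}t_-^2\leq\iint_{(Q_z^*)^2}|t_-(x)-t_-(y)|^2\leq C\int_{Q_z^*}|\nabla t_-|^2.$$
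Using Harnack's inequality and $u\in L^\ii$, we obtain $a_zb_{z'}+a_{z'}b_z\leq C\gamma_z$ for $|z-z'|\leq1$. Therefore
\begin{equation}
\theta_z(1-\theta_z)+|\theta_z-\theta_{z'}|\leq C\gamma_z,\qquad|z-z'|\leq1.
\label{eq:theta}
\end{equation}

For an integer $R\geq2$, let $\Lambda_R:=[-R,R]^d\cap\Z^d$, $N_-(R):=\sum_{\Lambda_R}\theta_z$ and $N_+(R):=\sum_{\Lambda_R}(1-\theta_z)$. We sum the inequality $\theta_z(1-\theta_{z'})\leq\theta_z(1-\theta_z)+|\theta_z-\theta_{z'}|$ over all $z,z'\in\Lambda_R$. If we join $z$ to $z'$ by changing one coordinate after the other, each edge is used at most $CR^{d+1}$ times. Hence~\eqref{eq:theta} and~\eqref{eq:Cacc} give
\begin{equation}
N_-(R)\,N_+(R)\leq CR^{d+1}\sum_{z\in\Lambda_R}\gamma_z\leq CR^{d-1}N_-(2R).
\label{eq:iteration}
\end{equation}
Since $N_++N_-\geq R^d$ we may assume, after replacing $u$ by $-u$, that $N_+(R_n)\geq R_n^d/2$ for some $R_n\to\ii$. As $N_+$ is non-decreasing,~\eqref{eq:iteration} yields $N_-(2^jR_n)\leq CR_n^{-1}N_-(2^{j+1}R_n)$ for $j=0,\dots,d$. Thus
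$$N_-(R_n)\leq CR_n^{-d-1}N_-(2^{d+1}R_n)\leq CR_n^{-1}\to0.$$
This shows that $u\geq0$, and then $u>0$ by the strong maximum principle.\qed

\subsection{Rigidity: Proof of Theorem~\ref{thm:fluid}}\label{sec:rigidity}
Multiplying $w$ and $u$ by constants, we can assume that $\int w=1$. We write $u=\sqrt\mu\,v$, fix $M\geq\max(1,\|v\|_{L^\ii})$, and use the notation
$$\sigma:=|v|^2-1,\qquad e(v):=|\nabla v|^2+\sigma^2,\qquad D(\sigma,\sigma'):=\int\sigma\,(w\ast\sigma').$$
For a compact perturbation $\tilde v$ of $v$, the ground state property reads
\begin{equation}
\int\big(|\nabla\tilde v|^2-|\nabla v|^2\big)+\frac\mu2D(\tilde\sigma-\sigma,\tilde\sigma+\sigma)\geq0.
\label{eq:min}
\end{equation}

\subsubsection*{Step 1. Coercivity.}
Let $v^\flat$ be Lipschitz, bounded by $M$, and equal to $1$ outside of a compact set. We claim that
\begin{equation}
\cH(v^\flat):=\int|\nabla v^\flat|^2+\frac\mu2D(\sigma^\flat,\sigma^\flat)\geq c\int e(v^\flat).
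\label{eq:coercive}
\end{equation}
Pick $\mu<\mu'<\mu_c$. The constant is a ground state at $\mu'$, so the same expression with $\mu'$ in place of $\mu$ is non-negative. This gives $\cH(v^\flat)\geq(1-\mu/\mu')\int|\nabla v^\flat|^2$. Next, $W$ is bounded and continuous with $W(0)=1$, hence $C|k|^2+W(k)\geq1/2$ for some $C$. Therefore
$$\frac12\int(\sigma^\flat)^2\leq4CM^2\int|\nabla v^\flat|^2+D(\sigma^\flat,\sigma^\flat)\leq C'\cH(v^\flat),$$
which proves~\eqref{eq:coercive}.

\subsubsection*{Step 2. Reduction to an annulus.}
Let $m=m(R):=\sup_z\int_{B(z,R)}e(v)$, which is finite. By covering, $m(2R)\leq Cm$.

\begin{lemma}\label{lem:annulus}
There are constants $C,L_0\geq1$ with the following property. If $L_0\leq L\leq R/2$, one can find a ball $B=B(z,r)$ and an annulus $A=B(z,r+2L)\setminus B$ inside $B(z,2R)$ such that
\begin{equation}
\int_Ae(v)\leq C\frac LR\,m\qquad\text{and}\qquad m\leq C\int_A\big(e(v)+e(\tilde v)\big),
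\label{eq:annulus}
\end{equation}
for every Lipschitz $\tilde v$, bounded by $M$, which equals $1$ on $B$ and $v$ outside of $A\cup B$.
\end{lemma}

\begin{proof}
Choose $z$ with $\int_{B(z,R)}e(v)\geq m/2$. The pigeonhole principle gives a radius $r\in[R,2R-2L]$ for which the first inequality holds. Let $\alpha:=\int_A(e(v)+e(\tilde v))$ and
$$\mathcal R:=\alpha+\sqrt{\alpha m}+m\int_{|y|\geq L}|w|.$$
We split $\sigma$ and $\tilde\sigma$ into their parts on $B$, on $A$, and on the exterior. For $g$ supported in $B(z,2R)$ we have
$$|D(g,g')|\leq\|g\|_{L^2}\int|w(y)|\,\|g'\|_{L^2(B(z+y,2R))}\rd y.$$
Hence every term in~\eqref{eq:min} with a factor supported in $A$ is bounded by $C(\alpha+\sqrt{\alpha m})$. The term coupling $B$ with the exterior only involves $|y|\geq L$. We obtain
$$\int_B|\nabla v|^2+\frac\mu2D(\1_B\sigma,\1_B\sigma)\leq C\mathcal R.$$
Now let $v^\flat:=1+\zeta(|v|-1)$, where $0\leq\zeta\leq1$, $|\nabla\zeta|\leq1$, $\zeta=1$ on $B$ and $\zeta=0$ outside of $A\cup B$. Since $||v|-1|\leq|\sigma|$, we have $e(v^\flat)\leq Ce(v)$. The same estimates then give
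$$\cH(v^\flat)+\int_B\big(|\nabla v|^2-|\nabla|v||^2\big)\leq C\mathcal R.$$
The last integrand is non-negative, so~\eqref{eq:coercive} implies $m/2\leq\int_Be(v)\leq C\mathcal R$. For $L_0$ large enough this gives $m\leq C\alpha$.
\end{proof}

\subsubsection*{Step 3. Real ground states.}
By Theorem~\ref{thm:sign} we can assume $v>0$, so that $|v-1|\leq|\sigma|$. The function $\tilde v:=1+(1-\zeta)(v-1)$ satisfies $e(\tilde v)\leq Ce(v)$. Lemma~\ref{lem:annulus} with $L=L_0$ gives $m\leq Cm/R$. Thus $m=0$ for large $R$, which proves (i).

\subsubsection*{Step 4. Complex ground states.}
We interpolate linearly and then project on the unit circle from a well chosen point, following the averaging method of~\cite{HKL}. For $a\in\C$ with $|a|\leq1/2$, the map $T_a(y):=(y-a)/|y-a|$ is a uniformly bi-Lipschitz bijection of the unit circle. Define on $\C$
$$P_a(y):=\min\big(1,R|y-a|\big)\;T_a^{-1}\Big(\frac{y-a}{|y-a|}\Big).$$
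This map is the identity on the circle, it has modulus one for $|y-a|\geq1/R$, and its local Lipschitz constant is at most $C/\max(|y-a|,1/R)$. In particular $|P_a(v)-v|\leq C|\sigma|$.

Let $\zeta_1$ increase linearly in $|x-z|$ from $0$ to $1$ across the inner half of $A$, and let $\zeta_2$ do the same across the outer half. We take
$$y:=1+\zeta_1(v-1),\qquad\tilde v:=(1-\zeta_2)P_a(y)+\zeta_2v.$$
On $A$ we have
$$e(\tilde v)\leq C\frac{|\nabla v|^2+L^{-2}}{\max(|y-a|,1/R)^2}+\1\big(|y-a|\leq1/R\big)+Ce(v).$$
The average over $a$ of the right side is at most $C(\log R)(e(v)+L^{-2})$. For a suitable $a$, we thus deduce from~\eqref{eq:annulus} that
$$m\leq C\log R\,\Big(\frac LR\,m+\frac{R^{d-1}}L\Big).$$
The choice $L=R/(2C\log R)$ proves~\eqref{eq:growth} for large $R$, hence for all $R\geq2$.

If $d=1$, then~\eqref{eq:rays} follows from (i) and (F2). If $d\geq2$, let $e_r:=e(v)\ast\1_{B_r}$. Summing~\eqref{eq:growth} over dyadic annuli gives $\int_{|x|\geq1}e_r(x)|x|^{1-d}\rd x<\ii$. Hence, for almost every $\omega$, we have $\int_1^\ii e_r(t\omega)\rd t<\ii$ for all integers $r$. Since $e_r(t\omega)\leq\int_t^{t+1}e_{r+1}(t'\omega)\rd t'$, we find $e_r(t\omega)\to0$. The function $e(v)$ is Lipschitz, so it tends to zero uniformly on $B(t\omega,r)$. This implies~\eqref{eq:rays}.\qed

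\section{Nature of the transition: Proof of Theorem~\ref{thm:transition}}\label{sec:transition}

We keep the normalization $\int w=1$.

\subsection{Lower bound on the amplitude}
Suppose that a ground state satisfies $\rho:=|u|^2\leq\mu_*$. Then $|\nabla u|^2\geq|\nabla\rho|^2/(4\mu_*)$. Let $g:=\chi(\rho-\mu)$, where $\chi$ is a cutoff with bounded gradient, equal to $1$ on $B_R$ and to $0$ outside of $B_{R+1}$. We have
$$\int_{B_R}\Big(F_u+\frac{\mu^2}2\Big)\geq\frac1{4\mu_*}\int|\nabla g|^2+\frac12D(g,g)-o(R^d)\geq-o(R^d),$$
because $|k|^2+2\mu_*W(k)\geq0$. Thus $f(\mu)\geq-\mu^2/2$, which means $\mu\leq\mu_c$. This is the first claim of (i). For the second, take positive ground states $u_n$ with $\mu_n\downarrow\mu_c$, translate them so that $u_n(0)^2>\mu_*$, and pass to the limit.

\subsection{Upper bound on $\mu_c$}
The infimum in~\eqref{eq:mu_star} is attained on a sphere of some radius $k_0>0$. Since $d\geq2$, this sphere contains three vectors with $k_1+k_2+k_3=0$. Let
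$$Y(x):=2\sum_{j=1}^3\cos(k_j\cdot x)=\big|1+e^{ik_1\cdot x}+e^{-ik_2\cdot x}\big|^2-3\geq-3.$$
The moment $\mean{Y^n}$ counts the closed walks of length $n$ on the triangular lattice, so it equals $6$, $12$, $90$ for $n=2,3,4$. From $-\Delta Y=k_0^2Y$ we get $\mean{Y^n|\nabla Y|^2}=k_0^2\mean{Y^{n+2}}/(n+1)$.

Take $u=\sqrt{\mu(1+tY)}$ with $0<t<1/3$. We use $W(k_j)=-k_0^2/(2\mu_*)$ and
$$\frac1{1+tY}\leq1-tY+\frac{t^2Y^2}{1-3t}$$
to obtain
$$\mean{F_u}+\frac{\mu^2}2\leq\frac{3\mu k_0^2t^2}2\Big(1-t+\frac{5t^2}{1-3t}-\frac\mu{\mu_*}\Big).$$
For $t=1/13$ the parenthesis equals $\frac{25}{26}-\frac\mu{\mu_*}$. By~\eqref{eq:VP} and (F3), $\uc$ is not a ground state for $\mu>\frac{25}{26}\mu_*$. The ground state at $\mu_c$ given by (i) is then different from $\uc$, which is the only positive constant solution. This proves (ii).

\subsection{Absence of a density jump}
Fix $\mu>0$. Averaging the translates of a positive ground state at $\mu'$ over large balls, we obtain a translation-invariant probability measure on the compact set of these ground states. We then let $\mu'\to\mu^\pm$. By (F3) and the concavity of $f$, this gives two invariant measures $\bP_\pm$ with
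$$\bE_\pm F_u(0)=f(\mu),\qquad\bE_\pm u(0)^2=\rho_\pm(\mu).$$
Under $\bP:=(\bP_++\bP_-)/2$, the covariance of $u(0)^2$ and $u(z)^2$ is, by Bochner's theorem,
$$h(z)=\frac{(\rho_+-\rho_-)^2}4+\int e^{ik\cdot z}\rd S(k)$$
for a finite measure $S\geq0$.

Tile $\R^d$ by cubes of side $R$. In each cube we place an independent sample of $\bP$, cut off in a layer of unit width along the boundary. The proportion of points $x$ such that $x$ and $x+z$ lie in different cubes is $p_R(z)=1-\prod_i(1-|z_i|/R)_+$. The mean expected free energy of this state is thus $f(\mu)-\frac12\int wp_Rh+O(1/R)$, and~\eqref{eq:VP} gives
\begin{equation}
\int w\,p_R\,h\leq C/R.
\label{eq:mixing}
\end{equation}

The function $p_R$ is comparable to $\min(1,|z|/R)$ and it is $C/R$-Lipschitz. Since $s\leq d+1$, the number $m_R:=\int wp_R$ satisfies $Rm_R\to\ii$. Let $\pi_R:=wp_R/m_R$. Its mass in any bounded set tends to zero, so $\|\pi_R\|_{L^1}\to1$. As $w(z+a)/w(z)\to1$ at infinity, we also have $\|\pi_R(\cdot+a)-\pi_R\|_{L^1}\to0$ for all $a\in\R^d$. Hence the Fourier transform of $\pi_R$ tends to zero at every $k\neq0$. By dominated convergence,
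$$\int\pi_Rh\to\frac{(\rho_+-\rho_-)^2}4+S(\{0\}).$$
This limit is non-positive by~\eqref{eq:mixing}. Therefore $\rho_+(\mu)=\rho_-(\mu)$, which proves (iii).\qed

\section{Crystallization}\label{sec:crystal}

\subsection{One dimension: Proof of Theorem~\ref{thm:crystal}}
We reflect at the points where the positive direction of $Q$ does not contribute. These play the role of the zeros of the electric field in the Coulomb models~\cite{Muller,CO}. Symmetry is then deduced by unique continuation, as in the method of Lopes~\cite{Lopes}.

By (F2) we can assume $u>0$. For a bounded Lipschitz function $v$ we set
$$A_v(a,b):=\int_a^b\big(F_v-f(\mu)\big).$$
Since $s>2$ we have $\int|x||w(x)|\rd x<\ii$. The interaction between the two sides of any point is therefore bounded by a constant.

\subsubsection*{Step 1. $A_u$ is bounded.}
Let $L\geq2$. Replace $u$ on $[a,a+L]$ by a translate of its restriction to $[a',a'+L]$, with affine interpolations of length one at the two ends. Minimality gives $A_u(a,a+L)\leq A_u(a',a'+L)+C$, and the roles of $a$ and $a'$ can be exchanged. We average over $a'=jL$ with $-n\leq j<n$. Since $A_u(-nL,nL)=o(n)$ by (F3), we obtain $|A_u(a,b)|\leq C$ for all $a<b$.

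\subsubsection*{Step 2. The cost of a reflection.}
For $x\in\R$, let $u_x^\pm(y):=u(x\pm|y|)$, and let $\rho_x^\pm$ be the restriction of $(u_x^\pm)^2$ to $(0,\ii)$. For a real, compactly supported Lipschitz function $h$, define
$$G^\pm_u(x,h):=Q(\rho_x^\pm,\rho_x^\pm-\rho_x^\mp)+\cD(u_x^\pm,h).$$
We claim that, for fixed $h^+$ and $h^-$,
\begin{equation}
2A_u(a,b)+G_u^+(a,h^+)+G_u^-(b,h^-)\geq-o(1)\qquad\text{as }b-a\to\ii.
\label{eq:reflect}
\end{equation}
Extend $u|_{[a,b]}$ by repeated even reflections to a function $v$ of period $2(b-a)$. The integral of $F_v-f(\mu)$ over one period is $2A_v(a,b)$, and
\begin{align*}
2A_v(a,b)-2A_u(a,b)&=\int_a^b\!\!\int_{\R\setminus[a,b]}w(x-y)\,u(x)^2\big(v(y)^2-u(y)^2\big)\rd y\rd x\\
&=Q(\rho_a^+,\rho_a^+-\rho_a^-)+Q(\rho_b^-,\rho_b^--\rho_b^+)+o(1).
\end{align*}
The error is at most $C\int_{|x|\geq b-a}|x||w|$. Next we add to $v$ the periodizations of $h^+(\cdot-a)$ and $h^-(\cdot-b)$. For $|y|\leq b-a$ we have $v(a+y)=u_a^+(y)$ and $v(b+y)=u_b^-(y)$. The energy of one period thus changes by $\cD(u_a^+,h^+)+\cD(u_b^-,h^-)+o(1)$. The total is non-negative by~\eqref{eq:VP}, and this is~\eqref{eq:reflect}.

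We say that a ground state $p$ \emph{resists reflections} if $G_p^+(x,h^+)+G_p^-(x,h^-)\geq0$ for all $x$ and $h^\pm$. With $\rho_x^\pm$ now defined from $p$, this reads
\begin{equation}
Q(\rho_x^+-\rho_x^-,\rho_x^+-\rho_x^-)+\cD(p_x^+,h^+)+\cD(p_x^-,h^-)\geq0.
\label{eq:resist}
\end{equation}

\subsubsection*{Step 3. Every $p\in\Omega_\pm(u)$ resists reflections.}
Let $u(\cdot+x_n)\to p$ with $x_n\to+\ii$. By Step 1 we can extract a subsequence such that $A_u(0,x_n)$ converges and $x_{n+1}-x_n\to\ii$. Then $A_u(x_n,x_{n+1})\to0$. By dominated convergence, $G_u^\pm(x_n,h^\pm)\to G_p^\pm(0,h^\pm)$. Applying~\eqref{eq:reflect} on $(x_n,x_{n+1})$, we find~\eqref{eq:resist} at $x=0$. The other values of $x$ follow from the translation invariance of $\Omega_+(u)$. The argument for $\Omega_-(u)$ is the same.

\subsubsection*{Step 4. A ground state $p$ which resists reflections is periodic.}
Consider the continuous function
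$$E_p(x):=\int_0^\ii\ell(y)\big(p(x+y)^2-p(x-y)^2\big)\rd y.$$
If $E_p(x)=0$, the first term in~\eqref{eq:resist} is non-positive by Assumption~\ref{ass:H}. Taking $h^-=0$, we find $\cD(p_x^+,h)\geq0$ for all $h$. Thus $p_x^+$ solves~\eqref{eq:GP}, and it is real-analytic by (F1). It coincides with $p(x+\cdot)$ on a half line, hence everywhere. In other words, \emph{$p$ is even about every zero of $E_p$}. If $E_p$ has two zeros, $p$ is therefore periodic.

Otherwise $E_p$ has a constant sign on some half line $[x_0,\ii)$, and
$$\int_{x_0}^{x_0+L}|E_p|=\Big|\int_{x_0}^{x_0+L}E_p\Big|\leq C\int_0^\ii|\ell(y)|\min(y,L)\rd y=o(L).$$
We can then find $x_n\to\ii$ with $\int_{x_n-n}^{x_n+n}|E_p|\to0$. This produces a $q\in\Omega_+(p)$ with $E_q\equiv0$. By Step 3 applied to $p$, the function $q$ resists reflections. It is thus even about every point, that is, constant. But no constant is a ground state for $\mu>\mu_c$. This contradiction completes Step 4 and the proof of (i).

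\subsubsection*{Step 5. Proof of {\rm (ii)}.}
Let $p\in\Omega_-(u)\cap\Omega_+(u)$. By Step 4 it suffices to show that $u$ resists reflections. After a translation, $p$ is even, with some period $T$. Choose $a_n\to-\ii$ and $b_n\to+\ii$ such that $u(\cdot+a_n)$ and $u(\cdot+b_n)$ both converge to $p$.

We compare $u$ with a slightly stretched crystal. With $g(z):=\mean{p^2\,p(\cdot+z)^2}$, the function
$$\Theta(\lambda):=\mean{F_{p(\lambda\cdot)}}-f(\mu)=\lambda^2\mean{p'^2}+\frac12\int w(z)g(\lambda z)\rd z-\mu\mean{p^2}-f(\mu)$$
is $C^1$, because $\int|z||w|<\ii$. It is non-negative and vanishes at $\lambda=1$, so $\Theta(\lambda)=o(\lambda-1)$. Let $L_n:=b_n-a_n$, choose $\lambda_n=1+O(1/L_n)$ with $\lambda_nL_n\in T\Z$, and set $q_n(x):=p(\lambda_n(x-a_n))$. Then $A_{q_n}(a_n,b_n)=L_n\Theta(\lambda_n)\to0$.

The difference $q_n-u$ tends to zero in $C^1$ at bounded distance from $a_n$ and $b_n$. Replace $u$ by $q_n$ on $[a_n,b_n]$, with affine corrections of size $o(1)$ on the two extreme unit intervals to ensure continuity. By dominated convergence, the changes in the interaction across $a_n$ and $b_n$ tend to zero. Minimality thus gives
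$$A_u(a_n,b_n)\leq A_{q_n}(a_n,b_n)+o(1)=o(1).$$
Since $p$ is even, $G_u^+(a_n,0)$ and $G_u^-(b_n,0)$ tend to zero. Adding the inequalities~\eqref{eq:reflect} for $(a_n,x)$ and $(x,b_n)$, we conclude that $G_u^-(x,h^-)+G_u^+(x,h^+)\geq0$.\qed

\subsection{Stripes: Proof of Corollary~\ref{cor:stripes}}
Assumption~\ref{ass:w} holds by Young's inequality, since $a>\int V_+$. The Fourier transform of $V$ is positive and that of $\phi$ is at most one. Hence $W(k_1,k')\geq W_1(k_1)$, where $W_1$ corresponds to the potential $w_1$ in~\eqref{eq:example}.

Let $u=u(x_1)$ be a ground state for $w_1$, so that $w\ast|u|^2=w_1\ast|u|^2$. With $\sigma:=|u+h|^2-|u|^2\in L^2(\R^d)$, we have
$$\cD(u,h)=\int\big(|\nabla(u+h)|^2-|\nabla u|^2\big)+\int\big(w_1\ast|u|^2-\mu\big)\sigma+\frac12\int\sigma\,(w\ast\sigma).$$
We drop the derivatives in $x'$ and use $W\geq W_1$ in the last term. What remains is the integral over $x'$ of the one-dimensional costs of $h(\cdot,x')$, which are non-negative. Thus $u$ is a ground state in $\R^d$. By (F3) the two potentials have the same $f$, hence the same $\mu_c$, and we conclude by Theorem~\ref{thm:crystal}.\qed

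\section{Failure of crystallization: Proof of Theorem~\ref{thm:aperiodic}}\label{sec:aperiodic}

We first check that $\cA_s$ is open. A continuous $w$ can only satisfy Assumption~\ref{ass:w} with $r>0$. We have $(1+|x|)^{-s}\leq C\,\delta_r\ast\delta_r\ast(1+|\cdot|)^{-s}$, hence
$$\Big|\int\rho\,(\phi\ast\rho)\Big|\leq C\|\phi\|_s\|\rho\ast\delta_r\|_{L^2}^2,\qquad\forall\rho\geq0.$$
For small $\|\phi\|_s$, the potential $w+\phi$ therefore satisfies the assumption with $\eps/2$ in place of $\eps$.

\subsubsection*{Step 1. Reduction to a local statement.}
Let $u$ be a ground state with $\mu>\mu_c$ and $|u|$ periodic. Then $\mean{F_{|u|}}\leq\mean{F_u}=f(\mu)$. By~\eqref{eq:VP} equality holds, and $|u|$ minimizes the mean free energy among Lipschitz functions with the same periods. It is thus a smooth positive solution of~\eqref{eq:GP}, which is not constant by (F4).

We claim that $\rho:=|u|^2$ has infinitely many non-zero Fourier coefficients. If not, $U:=w\ast\rho-\mu$ is also a trigonometric polynomial. It is not constant, because $\Delta|u|=U|u|$ and $|u|$ is positive, periodic and not constant. The equation can be written as
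$$2\rho\Delta\rho-|\nabla\rho|^2=4U\rho^2.$$
Fix a linear form which is injective on the reciprocal lattice, and define the degree of a trigonometric polynomial as the largest value of this form on its frequencies. The left side has degree at most $2\deg\rho$. The right side has degree $2\deg\rho+\deg U$, and $\deg U>0$ since $U$ is real. This proves the claim.

We describe periodic functions as $p(Kx)$, with $p\in C^1(\T^d,\R)$, $\T=\R/2\pi\Z$, and $K\in GL_d(\R)$. To such a pair we associate the Fourier coefficients $c_n$ of $p^2$ and the wave vectors $G_n:=K^Tn$, for $n\in\Z^d$. We call the pair \emph{minimal for $w$} if $\mean{F_{p(K\cdot)}}=f(\mu)$ for some $\mu>0$. We will prove the following.

\begin{lemma}\label{lem:nowhere}
Let $(p^0,K^0)$ have infinitely many non-zero coefficients $c_n^0$. It has a neighborhood $\cN$ in $C^1(\T^d)\times GL_d(\R)$ such that the set of the $w\in\cA_s$ for which some pair in $\cN$ is minimal is nowhere dense.
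\end{lemma}

The space of pairs is separable, so countably many of these neighborhoods cover all the pairs with infinitely many non-zero coefficients. Theorem~\ref{thm:aperiodic} then follows from Baire's theorem. The remaining steps prove the lemma.

\subsubsection*{Step 2. A function which separates lattices from modulated lattices.}
Let $S:=\{n\neq0:c_n^0\neq0\}$. The additive group generated by the integer matrices $n\otimes n$, $n\in S$, is generated by finitely many of them, say those with $n=n_1,\dots,n_N$. For $n\in S$ we fix integers $a_i(n)$ such that $n\otimes n=\sum_ia_i(n)\,n_i\otimes n_i$. We also set
$$\gamma:=\min_i|c^0_{n_i}|^2,\qquad M:=\sum_n|c_n^0|^2|G_n^0|^2.$$
Choose $\chi_1\in C_c^\ii((0,\ii),[0,1])$ equal to $1$ at all the points $|G_{n_i}^0|$. Since $S$ is infinite, we can choose $0\leq\chi_2\in C_c^\ii((0,\ii))$, supported where $r^2\geq4M/\gamma$, with
$$\sum_n|c_n^0|^2\chi_2(|G_n^0|)=\gamma.$$
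Let $0<\delta<1$ satisfy $\delta\sum_i|a_i(n)|\leq1$ for the finitely many $n\in S$ contributing to this sum. Finally, let $\Psi_1,\Psi_2:\T\to[0,1]$ be smooth even functions such that
\begin{itemize}
\item $\Psi_1(0)=0$, and $\Psi_1=1$ outside of $(-\delta,\delta)$;
\item $\Psi_2=0$ on $[-1,1]$, and the mean of $\Psi_2$ is at least $1/2$.
\end{itemize}
We define
$$\boxed{\Phi(r,\theta):=\chi_1(r)\Psi_1(\theta)-\chi_2(r)\Psi_2(\theta).}$$

The first property of $\Phi$ is that, for every real symmetric matrix $T$,
\begin{equation}
\sum_n|c_n^0|^2\,\Phi\big(|G_n^0|,n\cdot Tn\big)\geq0.
\label{eq:lattice}
\end{equation}
Indeed, if all the $n_i\cdot Tn_i$ are within $\delta$ of $2\pi\Z$, then $n\cdot Tn=\sum_ia_i(n)\,n_i\cdot Tn_i$ is within $1$ of $2\pi\Z$ for the relevant $n$, and the terms with $\Psi_2$ vanish. Otherwise the terms with $\Psi_1$ contribute at least $\gamma$, and those with $\Psi_2$ at least $-\gamma$.

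The second property involves the Bessel functions, defined by $e^{it\sin\theta}=\sum_jJ_j(t)e^{ij\theta}$. They satisfy $\sum_jJ_j(t)^2=1$ and $\sum_jj^2J_j(t)^2=t^2/2$. We claim that there are $b,\xi\in\R^d\setminus\{0\}$ for which
$$\Sigma(p,K):=\sum_{n\in\Z^d}\sum_{j\in\Z}|c_n|^2J_j(b\cdot G_n)^2\,\Phi\big(|G_n|,2j\,\xi\cdot G_n\big)$$
is negative at $(p^0,K^0)$. Since $\Phi(r,0)=0$, we have for small $b$
$$\Sigma(p^0,K^0)=\frac12\sum_n|c_n^0|^2(b\cdot G_n^0)^2\,\Phi\big(|G_n^0|,2\xi\cdot G_n^0\big)+O(|b|^4).$$
The sum on the right is a quadratic form in $b$. The mean value over $\xi\in\R^d$ of its trace is at most $M-\frac12\cdot\frac{4M}\gamma\cdot\gamma=-M$. For some $\xi$ it thus has a negative direction, and the claim follows.

Write $\Sigma(p^0,K^0)=-4\eps_0$. Near $(p^0,K^0)$ only finitely many $n$ occur in the above sums. We can therefore choose a bounded neighborhood $\cN$, on which $K^{-1}$ is bounded as well, such that
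\begin{equation}
\Sigma(p,K)\leq-3\eps_0,\qquad\inf_T\sum_n|c_n|^2\,\Phi\big(|G_n|,n\cdot Tn\big)\geq-\eps_0
\label{eq:N}
\end{equation}
for all $(p,K)\in\cN$.

\subsubsection*{Step 3. The perturbation of the potential.}
Fix $\beta$ with $s-d/2<\beta<2$. For large $R$, let $\eta:=R^{-\beta}$ and
$$\phi_R(x):=\frac\eta{(2\pi)^d}\int_{\R^d}\Phi\big(|k|,R|k|^2\big)e^{ik\cdot x}\rd k.$$
This is a real, radial Schwartz function. For $|\tau|\geq1$, the integral $\int\chi_i(|k|)e^{i\tau|k|^2+ik\cdot x}\rd k$ is bounded by $C|\tau|^{-d/2}$, by the dispersive estimate for the free Schr\"odinger equation. For $|x|\geq C|\tau|$ it is bounded by $C|x|^{-4}$, by integration by parts. Its norm in $X_s$ is therefore at most $C|\tau|^{s-d/2}$. Expanding $\Psi_1$ and $\Psi_2$ in their rapidly converging Fourier series, we obtain
\begin{equation}
\|\phi_R\|_s\leq C\eta R^{s-d/2}\longrightarrow0.
\label{eq:small}
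\end{equation}
Compactly supported functions are dense in $X_s$. It thus suffices to prove that, for a compactly supported $w_0\in\cA_s$ and $R$ large, no pair in $\cN$ is minimal for any potential in some neighborhood of $w_0+\phi_R$.

\subsubsection*{Step 4. Comparison of the energies.}
Let $(p,K)\in\cN$ and $\mu>0$. All the constants below are uniform in $(p,K)$ and independent of $\mu$. For the potential $w_0$, the mean free energy of $p(K\cdot)$ is
$$\cE_0(p,K)=\mean{|K^T\nabla p|^2}+\frac12\int w_0(z)g(Kz)\rd z-\mu\mean{p^2},\qquad g(\theta):=\sum_n|c_n|^2e^{in\cdot\theta}.$$
Note that $g$ is bounded in $C^2$. We have $|G_n|^2=n\cdot\Gamma n$ with $\Gamma:=KK^T$. For the potential $w_0+\phi_R$, the second inequality in~\eqref{eq:N} then gives
\begin{equation}
\mean{F_{p(K\cdot)}}=\cE_0(p,K)+\frac\eta2\sum_n|c_n|^2\Phi\big(|G_n|,R|G_n|^2\big)\geq\cE_0(p,K)-\frac{\eta\eps_0}2.
\label{eq:lower}
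\end{equation}

To build a competitor, we first strain the lattice. Write $K=\Gamma^{1/2}O$ with $O$ orthogonal. The matrix $\Gamma$ is a convex combination of symmetric matrices $\Gamma'=\Gamma+O(1/R)$ with entries in $(2\pi/R)\Z$. The map $\Gamma'\mapsto\cE_0(p,(\Gamma')^{1/2}O)$ has bounded second derivatives near $\Gamma$, and its linear part averages to zero in this combination. For one of these matrices, $K':=(\Gamma')^{1/2}O$ thus satisfies
\begin{equation}
\cE_0(p,K')\leq\cE_0(p,K)+CR^{-2},\qquad R|G'_n|^2\in2\pi\Z\quad\forall n\in\Z^d.
\label{eq:strain}
\end{equation}

Next we modulate. With $\alpha$ uniformly distributed in $\T^d$, we take
$$v(x):=p\big(\alpha+K'y(x)\big),\qquad y(x):=x+b\,\sin(\xi\cdot x/R).$$
Averaging over $\alpha$ gives $\bE\,v(x)^2=\mean{p^2}$ and
$$\bE\,v(x)^2v(x+z)^2=g\big(K'(y(x+z)-y(x))\big).$$
The matrix $\nabla y(x)-{\rm Id}$ and, for $z$ in the support of $w_0$, the vector $y(x+z)-y(x)-z$ are $O(1/R)$ and have zero mean in $x$. By Taylor's formula, the mean expected free energy of $v$ for the potential $w_0$ is $\cE_0(p,K')+O(R^{-2})$.

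For the contribution of $\phi_R$ we use the exact formula
$$\big\langle\bE\,v^2\,v(\cdot+z)^2\big\rangle=\sum_{n,j}|c_n|^2J_j(b\cdot G'_n)^2\,e^{i(G_n'+j\xi/R)\cdot z}.$$
By~\eqref{eq:strain}, we have $R|G_n'+j\xi/R|^2=2j\,\xi\cdot G_n'+j^2|\xi|^2/R$ modulo $2\pi$. The function $\Phi$ is Lipschitz and $\sum_{n,j}j^2|c_n|^2J_j(b\cdot G_n')^2\leq C$. Hence $\phi_R$ contributes
$$\frac\eta2\big(\Sigma(p,K')+O(1/R)\big)=\frac\eta2\big(\Sigma(p,K)+O(1/R)\big).$$
Combining this with~\eqref{eq:N},~\eqref{eq:lower} and~\eqref{eq:strain}, we find for the potential $w_0+\phi_R$
$$\mean{\bE F_v}-\mean{F_{p(K\cdot)}}\leq-\eta\eps_0+\frac{C\eta}R+\frac C{R^2}\leq-\frac{\eta\eps_0}2$$
when $R$ is large, because $\beta<2$. Adding a function $\zeta\in X_s$ to the potential changes the left side by at most $C\|\zeta\|_{L^1}\leq C\|\zeta\|_s$. It therefore stays negative in a neighborhood of $w_0+\phi_R$ which does not depend on $(p,K)\in\cN$ or on $\mu$. By~\eqref{eq:VP}, no pair in $\cN$ is minimal there. This proves Lemma~\ref{lem:nowhere}, and with it Theorem~\ref{thm:aperiodic}.\qed

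\end{document}
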